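# Weighted Averages and Analytic Disks in Fibers over the Ball of a Banach Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cole, Gamelin and Johnson proved that $(\beta N\setminus N)\times\Delta$ embeds analytically in the fiber over $0$ of the spectrum of $H^\infty(B)$, where $B$ is the unit ball of any infinite dimensional Banach space. We give a short proof, based on one explicit weighted average of analytic functions. It uses no form of the Josefson–Nissenzweig theorem, no biorthogonal systems and no Blaschke products, and it works in every fiber. The same average removes the hypothesis of superreflexivity from their embedding of a Hilbert ball.

## 1. Introduction

Let $X$ be an infinite dimensional complex Banach space, and let $B$ and $B^{**}$ be the open unit balls of $X$ and $X^{**}$. Write $\mathcal M$ for the spectrum of the algebra $H^\infty(B)$ of bounded analytic functions on $B$. For $z\in\bar B^{**}$, the fiber $\mathcal M_z$ is the set of $\varphi\in\mathcal M$ which agree with $z$ on $X^*$.

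Cole, Gamelin and Johnson [CGJ, Theorem 5.1 and Corollary 5.2] showed that suitable weak-star null sequences in $B^{**}$ can be thickened to sequences of disks, whose limits form a copy of $(\beta N\setminus N)\times\Delta$ in $\mathcal M_0$. The purpose of this note is to prove both of their statements by elementary means.

The proof in [CGJ] has two parts. The first finds a weak-star null sequence in $B^{**}$ whose terms have distance nearly $1$ from the span of their predecessors. This sharpens the Josefson–Nissenzweig theorem, and it draws on theorems of Borsuk, Dvoretzky, Rosenthal, and Bourgain, Fremlin and Talagrand. The second part selects almost biorthogonal functionals, forms a Blaschke product from them, and inverts that product on each disk. The construction is used again in [ADLM, Theorem 3.7]. For other fibers, under additional hypotheses on the space or the point, see [AFGM] and [DS].

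We replace the Blaschke product by an average
$$\sum P_jg_j\Big/\sum P_j,$$
whose weights $P_j$ take values in the sector $|\arg w|<\pi/4$. Such weights cannot cancel, so the average is bounded whatever the geometry of $X$. If the norms of the centers tend to $1$ quickly, then the $k$th weight dominates on the $k$th disk. Since the directions of the centers are unrestricted, we may let them run through a dense subset of a sphere. The first part of the proof in [CGJ] then becomes unnecessary. Its results on biorthogonal systems are of independent interest, and we neither use nor reprove them.

Several ingredients have precedents. Conditions on norms alone are known to give interpolating sequences for $H^\infty(B)$; see [ACG, Section 10] and [GM]. We do not use these results. Sums of functions with positive real part go back to Fatou's construction of peak functions. Our quotient is an analytic analogue of Shepard's interpolation formula [Sh], and its normalized weights serve as approximate P. Beurling functions [Ga, Chapter VII]. The use of radial disks and the passage to $\beta N$ follow [CGJ], where they are modeled on Hoffman's work [Ho].

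Section 2 contains the estimate for the average. Section 3 deduces the theorem of Cole, Gamelin and Johnson. Section 4 is a supplement, in which the same estimate gives infinite dimensional analytic structure in $\mathcal M_0$.

Throughout, $\Delta$ is the open unit disk and $N$ is the set of positive integers. Points of the Stone–Čech compactification $\beta N$ are regarded as ultrafilters on $N$. Functions in $H^\infty(B)$ are identified with their Gelfand transforms. An *embedding* is a homeomorphism onto its image. A map $\Psi:K\times\Delta\to\mathcal M$ is *analytic* if $f(\Psi(p,\cdot))$ is analytic for all $p\in K$ and $f\in H^\infty(B)$.

## 2. Weighted averages in $H^\infty(B)$

To state Theorem 5.1 of [CGJ] one must evaluate functions on $B^{**}$. By [DG, Theorem 5], extending Taylor series term by term gives an isometric unital algebra homomorphism of $H^\infty(B)$ into $H^\infty(B^{**})$, called the *canonical extension*. It sends $L\in X^*$ to the function $z\mapsto z(L)$. We use the same letter for a function and its extension, and so regard $B^{**}$ as a subset of $\mathcal M$. Applying the isometry to $x\mapsto f(rx)$ gives
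$$\sup_{rB^{**}}|f|=\sup_{rB}|f|,\qquad 0<r<1.\tag{2.1}$$
A sequence in $B^{**}$ is *interpolating* if the restrictions to it of the functions in $H^\infty(B)$ fill out $\ell^\infty$.

The embedding into $\mathcal M_0$ in Corollary 3.3 uses only points of $B$, and for that result the canonical extension can be ignored.

Call a sequence $\{\delta_k\}$ *sparse* if
$$0<\delta_1\le10^{-16},\qquad 0<\delta_{k+1}\le\delta_k^2 .$$
For such a sequence put $\eta_k=18\delta_k^{1/8}$. Then $\eta_k<1/5$ and $\eta_k\to0$. For a bounded sequence $g=\{g_k\}$ in $H^\infty(B)$, write $\|g\|=\sup_k\|g_k\|$.

**2.1 Lemma.** *Let $\{\delta_k\}$ be sparse, and let $L_k\in X^*$ satisfy $\|L_k\|\le1$. Set*
$$h_k=1+\delta_k-L_k,\qquad \Omega_k=\{z\in B^{**}:\ \|z\|\le1-\delta_k/2,\ \ |h_k(z)|\le4\delta_k\}.$$
*There is a linear map $T$ from the bounded sequences in $H^\infty(B)$ to $H^\infty(B)$ such that $\|Tg\|\le\sqrt2\,\|g\|$ and*
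$$|Tg-g_k|\le\eta_k\|g\|\quad\text{on }\Omega_k,\qquad k\ge1.\tag{2.2}$$

**Proof.** Put $\varepsilon_j=\delta_j^{1/4}$, so that $\varepsilon_{j+1}\le\varepsilon_j^2\le\varepsilon_j/2$. On $B^{**}$ we have $\operatorname{Re}h_j(z)\ge\delta_j+1-\|z\|$. Hence the function $P_j=\varepsilon_jh_j^{-1/2}$, formed with the principal square root, satisfies
$$|P_j|\le\sqrt2\operatorname{Re}P_j,\qquad |P_j(z)|\le\min\Big\{\frac1{\varepsilon_j},\ \frac{\varepsilon_j}{\sqrt{1-\|z\|}}\Big\}.\tag{2.3}$$
Define
$$Tg=\frac{\sum_jP_jg_j}{\sum_jP_j}.\tag{2.4}$$
By the second inequality in (2.3), both series converge uniformly on $rB^{**}$ for $r<1$. By the first,
$$0<\sum|P_j|\le\sqrt2\,\Big|\sum P_j\Big|.$$
So (2.4) is analytic on $B^{**}$ and bounded by $\sqrt2\,\|g\|$.

The function (2.4) is the canonical extension of its restriction to $B$. Indeed, this holds for each $P_j$, which is a norm convergent power series in $L_j$. It therefore holds for the quotients of the partial sums, whose denominators have real part at least $\operatorname{Re}P_1\ge\varepsilon_1/3$. These quotients converge uniformly on each $rB^{**}$, and (2.1) applies.

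On $\Omega_k$ we have $|P_k|\ge1/(2\varepsilon_k)$, and so $|\sum P_j|\ge1/(3\varepsilon_k)$. By (2.3) we also have there
$$\sum_{j\ne k}|P_j|\ \le\ \sum_{j<k}\frac1{\varepsilon_j}+\frac{\sqrt2}{\varepsilon_k^2}\sum_{j>k}\varepsilon_j\ \le\ \frac2{\sqrt{\varepsilon_k}}+2\sqrt2\ \le\ \frac3{\sqrt{\varepsilon_k}}.$$
Consequently, on $\Omega_k$,
$$|Tg-g_k|=\frac{\big|\sum_{j\ne k}P_j(g_j-g_k)\big|}{\big|\sum_jP_j\big|}\le18\sqrt{\varepsilon_k}\,\|g\|=\eta_k\|g\|.\qquad\square$$

## 3. Embedding analytic disks in the fibers

A sequence $\{z_k\}$ in $B^{**}$ has a weak-star limit $z_p$ along each $p\in\beta N$, and the map $p\mapsto z_p$ is weak-star continuous.

**3.1 Theorem.** *Let $\{z_k\}$ be a sequence in $B^{**}$ for which $\delta_k=1-\|z_k\|$ is sparse. Define analytic disks in $B^{**}$ by*
$$z_k(\lambda)=(1+\delta_k\lambda/2)\,z_k,\qquad\lambda\in\Delta.$$
*Then:*

1. *For each $\lambda\in\Delta$, the sequence $\{z_k(\lambda)\}$ is interpolating.*
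2. *The map $(k,\lambda)\mapsto z_k(\lambda)$ extends to an analytic embedding $\Psi:\beta N\times\Delta\to\mathcal M$.*
3. *For $p\in\beta N\setminus N$, the disk $\Psi(\{p\}\times\Delta)$ lies in the fiber over $z_p$.*

**Proof.** Since $\|z_k\|>1-2\delta_k$, there is $L_k\in X^*$ with $\|L_k\|\le1$ and $L_k(z_k)=1-2\delta_k$. Take $h_k$, $\Omega_k$ and $T$ from Lemma 2.1. For $|\lambda|\le1$ we have
$$\|z_k(\lambda)\|\le1-\delta_k/2,\qquad h_k(z_k(\lambda))=\delta_k\big(3-(1-2\delta_k)\lambda/2\big).\tag{3.1}$$
Thus $z_k(\lambda)\in\Omega_k$.

Fix $\lambda$, and regard $a\in\ell^\infty$ as a sequence of constant functions. By (2.2), the operator $a\mapsto\{(Ta)(z_k(\lambda))\}_k$ on $\ell^\infty$ is within $1/5$ of the identity. It is therefore onto, which proves (1).

Since $\mathcal M$ is compact, we can define
$$\Psi(p,\lambda)=\lim_{k\to p}z_k(\lambda)\in\mathcal M,\qquad p\in\beta N,\ |\lambda|\le1.$$
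For $f\in H^\infty(B)$, the functions $f(z_k(\lambda))$ are analytic and bounded by $\|f\|$ on $|\lambda|<2$. By Cauchy's estimate they have a common Lipschitz constant on $\bar\Delta$, so their limit along $p$ is uniform there. Hence $f(\Psi(p,\lambda))$ is analytic in $\lambda\in\Delta$. It is continuous in $p$ and uniformly Lipschitz in $\lambda$, so $\Psi$ is continuous. As $\beta N\times\bar\Delta$ is compact, (2) will follow once $\Psi$ is shown to be one-to-one.

If $p\ne q$, let $a$ be the indicator of a subset of $N$ belonging to $p$ but not to $q$. By (2.2), $Ta$ is within $1/5$ of $1$ on $\Psi(\{p\}\times\bar\Delta)$ and within $1/5$ of $0$ on $\Psi(\{q\}\times\bar\Delta)$. So different slices have disjoint images.

If $p\in N$, then $\Psi(p,\cdot)$ is plainly one-to-one. If $p\notin N$, take $g_k=\delta_k/h_k$, which has norm at most $1$. From (2.2) and (3.1) we get
$$(Tg)(\Psi(p,\lambda))=\lim_{k\to p}g_k(z_k(\lambda))=\frac2{6-\lambda},$$
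and again $\Psi(p,\cdot)$ is one-to-one. This proves (2).

Finally, (3) holds because $\|z_k(\lambda)-z_k\|\to0$. $\square$

Every sequence of positive numbers tending to $0$ has a sparse subsequence. This gives the following.

**3.2 Corollary.** *Suppose that $z_k\in B^{**}$ converges weak-star to $0$ and that $\|z_k\|\to1$. After passage to a subsequence, there are analytic disks $z_k(\lambda)$ in $B^{**}$, with $z_k(0)=z_k$, such that $\{z_k(\lambda)\}$ is interpolating for each $\lambda\in\Delta$. They extend to an analytic embedding $\Psi:\beta N\times\Delta\to\mathcal M$ which carries $(\beta N\setminus N)\times\Delta$ into $\mathcal M_0$.*

This contains Theorem 5.1 of [CGJ]. The hypothesis there is that the distance from $z_k$ to the span of $z_1,\dots,z_{k-1}$ tends to $1$, and it implies $\|z_k\|\to1$.

To obtain disks in a given fiber we do not need a convergent sequence. By part (3) of the theorem, a cluster point is enough.

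**3.3 Corollary.** *If $X$ is infinite dimensional, then $\beta N\times\Delta$ embeds analytically in $\mathcal M_z$ for every $z\in\bar B^{**}$. In particular, $(\beta N\setminus N)\times\Delta$ embeds analytically in $\mathcal M_0$.*

**Proof.** Let $Y$ be a separable infinite dimensional subspace of $X^{**}$ containing $z$. When $z\in X$, take $Y\subset X$. Let $\{y_n\}$ be norm dense in the unit sphere of $Y$.

Finitely many functionals in $X^*$ always have a common zero $y\ne0$ in $Y$, and $\|z+ty\|=1$ for some $t\ge0$. So each weak-star open neighborhood of $z$ meets the sphere of $Y$, and therefore contains $y_n$ for infinitely many $n$. Choose a free ultrafilter $\mathcal U$ along which $y_n$ tends weak-star to $z$.

Fix a sparse sequence $\{\delta_k\}$ and a bijection $\kappa:N\times N\to N$. Put
$$z_k=(1-\delta_k)y_n\qquad\text{for }k=\kappa(m,n),$$
and let $\Psi$ be the embedding of Theorem 3.1. It maps $K\times\Delta$ into $\mathcal M_z$, where $K$ is the compact set $\{p\in\beta N\setminus N:z_p=z\}$. It remains to find a copy of $\beta N$ in $K$.

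For each $m$, the point $\sigma(m)=\lim_{n\to\mathcal U}\kappa(m,n)$ of $\beta N$ belongs to $K$. Extend $\sigma$ to a continuous map of $\beta N$ into $K$. Let $\tau:\beta N\to\beta N$ be the continuous extension of $\kappa(m,n)\mapsto m$. Then $\tau\circ\sigma$ is the identity on $N$, hence on $\beta N$. Thus $\sigma$ is an embedding. $\square$

This contains Corollary 5.2 of [CGJ], and the proof of their theorem is complete. Splitting $N$ into infinitely many infinite sets to obtain a copy of $\beta N$ is a standard device; it is used for fibers in [DLM, Section 3].

## 4. Embedding a Hilbert ball in $\mathcal M_0$

Let $\rho(\varphi,\psi)=\sup\{|f(\varphi)-f(\psi)|:\|f\|\le1\}$ be the Gleason metric on $\mathcal M$. Theorem 6.3 of [CGJ] gives a uniformly bicontinuous version of the next result for superreflexive $X$. We keep their use of Dvoretzky's theorem and ultraproducts, and separate points by Lemma 2.1.

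**4.1 Theorem.** *For every infinite dimensional $X$, there is an analytic map of the open unit ball of a nonseparable Hilbert space into $\mathcal M_0$ which is bi-Lipschitz from the norm to the Gleason metric.*

**Proof.** Take a countable dense subset of a separable infinite dimensional subspace of $X$. List as $E_1,E_2,\dots$ the nonzero subspaces spanned by its finite subsets. Given finitely many functionals, we can perturb independent vectors in their common kernel to find an $E_k$ of arbitrarily large dimension on which they all have arbitrarily small norm. Hence there is an ultrafilter $\mathcal U$, necessarily free, such that
$$\lim_{\mathcal U}\dim E_k=\infty,\qquad\lim_{\mathcal U}\|L|_{E_k}\|=0\quad\text{for all }L\in X^*.\tag{4.1}$$

Fix a sparse sequence $\{\delta_k\}$. Choose $x_k\in E_k$ of norm $1-\delta_k$, and $L_k\in X^*$ of norm at most $1$ with $L_k(x_k)=1-2\delta_k$. Let $|\cdot|_k$ be the norm on $E_k$ whose closed unit ball is
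$$\{v\in E_k:\ \|x_k+\zeta v\|\le1\text{ for all }|\zeta|\le1\}.$$
Then
$$|L(v)|\le(1-\operatorname{Re}L(x_k))\,|v|_k,\qquad v\in E_k,\ \|L\|\le1.\tag{4.2}$$
For each $v$, equality holds for some $L$. Indeed, if $|v|_k=1$, then $\|x_k+\zeta v\|=1$ for some $|\zeta|\le1$, and we take $L$ of norm $1$ with $L(x_k+\zeta v)=1$.

If $|v|_k\le1/2$, then $\|x_k+v\|\le1-\delta_k/2$ by convexity, and $|L_k(v)|\le\delta_k$ by (4.2). Thus $x_k+v\in\Omega_k$.

Given $v,w$ with $|v|_k,|w|_k\le1/2$, choose $L$ giving equality in (4.2) for $v-w$. Put $s=1-\operatorname{Re}L(x_k)>0$ and $g_k(x)=s/(2s-L(x-x_k))$. Since $\operatorname{Re}L(x-x_k)<s$ on $B$, and $|L(v)|,|L(w)|\le s/2$, we obtain
$$\|g_k\|\le1,\qquad|g_k(x_k+v)-g_k(x_k+w)|\ge\tfrac4{25}|v-w|_k.\tag{4.3}$$

By Dvoretzky's theorem [MS], for each $n$ every complex normed space of sufficiently large dimension has a subspace $2$-isomorphic to $\ell^2_n$. So there are integers $n_k$ with $\lim_{\mathcal U}n_k=\infty$, and linear maps $A_k:\ell^2_{n_k}\to E_k$ with
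$$\|a\|/8\le|A_ka|_k\le\|a\|/4.$$
The $\mathcal U$-ultraproduct $H$ of the spaces $\ell^2_{n_k}$ is a nonseparable Hilbert space (see [He]). Represent a point $a$ of its open unit ball by $\{a_k\}$ with $\sup\|a_k\|<1$, and set
$$S(a)=\lim_{\mathcal U}\,(x_k+A_ka_k)\in\mathcal M.$$

If $\|f\|\le1$, the functions $u\mapsto f(x_k+A_ku)$ are analytic and bounded by $1$ for $\|u\|<2$. By Cauchy's estimate they are $1$-Lipschitz for $\|u\|<1$. Therefore $S$ is well defined and $\rho(S(a),S(b))\le\|a-b\|$. The continuous function $f\circ S$ is analytic on complex lines by Montel's theorem, so it is analytic. By (4.1), $S$ takes values in $\mathcal M_0$.

For the lower estimate, choose $g_k$ as in (4.3) with $v=A_ka_k$ and $w=A_kb_k$. Lemma 2.1 gives
$$\sqrt2\,\rho(S(a),S(b))\ge|(Tg)(S(a))-(Tg)(S(b))|\ge\|a-b\|/50.\qquad\square$$

Section 7 of [CGJ] asks whether $\mathcal M_0$ always has infinite dimensional analytic structure. Theorem 4.1 shows that it does.

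It is also asked there whether such structure can be found among the homomorphisms which agree with evaluation at $0$ on the uniformly continuous functions in $H^\infty(B)$. The same proof gives this. Finitely many homogeneous polynomials of positive degree on an infinite dimensional complex vector space vanish on a common infinite dimensional subspace [PZ]. So in (4.1) we may require that $\lim_{\mathcal U}\sup_{B\cap E_k}|Q|=0$ for every continuous homogeneous polynomial $Q$ of positive degree. Each $S(a)$ then agrees with evaluation at $0$ on the polynomials, which are dense in the uniformly continuous functions in $H^\infty(B)$.
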